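\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\allowdisplaybreaks

\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}\newtheorem{thm}{Theorem}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\setlist[enumerate]{label=(\alph*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\chie}{\chi^\varepsilon}
\newcommand{\Vp}{V^\parallel}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\enorm}[1]{\lVert#1\rVert_{*}}
\newcommand{\lr}[1]{\langle#1\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
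\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Tr}{Tr}

\title{The 2d Gross--Pitaevskii equation for 3d bosons\\ at every rate of confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider $N$ repulsively interacting bosons in three dimensions, confined to a layer of
thickness $\eps$, with scattering length of order $\eps/N$ and interaction range
$(\eps/N)^\beta$, $\beta\in(0,1]$. We prove that Bose--Einstein condensation is propagated by a
two-dimensional cubic Schr\"odinger equation as $(N,\eps)\to(\infty,0)$, with no restriction on
the relative size of the two parameters. For $\beta=1$, hard cores are allowed, and the coupling
constant is given by $b^{-1}=b_1^{-1}+\lambda/(4\pi)$. Here $b_1$ is the known quasi
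two-dimensional coupling and $\lambda=\lim N^{-1}\ln\eps^{-1}$, so $b_1$ is correct precisely
when the layer is not exponentially thin. For $\beta<1$, we find the whole crossover from the
non-linear to the free evolution. Apart from condensation, the initial state is only required to
have bounded energy per particle.
\end{abstract}

\section{Introduction}

A Bose gas becomes effectively two-dimensional when the trap freezes its motion in one
direction, as in the experiment \cite{G}. Such a system has two small parameters, the inverse
particle number and the thickness of the gas, and they can be varied independently. The purpose
of this paper is to determine the evolution of a condensate however the two tend to zero.

We write $z=(x,y)\in\R^2\times\R$ and study the Hamiltonian
\begin{equation}\label{H}
H(t)=\sum_{j=1}^N\big(h_j+\Vp(t,z_j)\big)+\sum_{i<j}W(z_i-z_j),\qquad
h=-\Delta+\frac{V^\perp(y/\eps)-E_0}{\eps^2},
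\end{equation}
on the symmetric space $L^2_+(\R^{3N})$. Here $E_0$ is the lowest eigenvalue of
$-\partial_y^2+V^\perp$, with normalised eigenfunction $\chi$, and we set
$\chie=\eps^{-1/2}\chi(\cdot/\eps)$. The model interactions are
\begin{equation}\label{model}
W(z)=\mu^{1-3\beta}w(\mu^{-\beta}z),\qquad \mu:=\frac{\eps}{N},\qquad w\ge0 .
\end{equation}
One speaks of the NLS scaling if $\beta\in(0,1)$ and of the Gross--Pitaevskii scaling if
$\beta=1$.

We show that a state which is initially condensed in $\Phi_0(x)\chie(y)$ is at later times
condensed in $\Phi(t,x)\chie(y)$, where
\begin{equation}\label{NLS}
\ii\partial_t\Phi=\big(-\Delta_x+V_0+b|\Phi|^2\big)\Phi,\qquad \Phi(0)=\Phi_0,\qquad
V_0(t,x):=\Vp(t,(x,0)).
\end{equation}
For $\beta=1$, with $a$ the scattering length of $w$, the coupling is determined by
\begin{equation}\label{intro:b}
\frac1b=\frac{1}{8\pi a\norm{\chi}_4^4}+\frac{\lambda}{4\pi},\qquad
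\lambda=\lim\frac{\ln\eps^{-1}}{N}\in[0,\infty].
\end{equation}
The first term comes from three-dimensional scattering at distances below $\eps$, and the second
from two-dimensional scattering at distances above $\eps$. For $\beta\in(0,1)$, we obtain
\begin{equation}\label{intro:X}
b=\lim\int_{\R^3}w(z)\,X\Big(\frac{\mu^\beta}{\eps}\,y\Big)\dd z,\qquad
X(s):=\int_\R\chi(y+s)^2\chi(y)^2\dd y .
\end{equation}
This equals $\norm{w}_1\norm{\chi}_4^4$ if $\mu^\beta\ll\eps$ and vanishes if $\mu^\beta\gg\eps$.
\medskip

The first derivation of a two-dimensional equation from \eqref{H} is due to Chen and Holmer
\cite{CH}, for $\beta<\frac25$. The closest earlier result is that of Bo{\ss}mann \cite{B}. It
covers all $\beta\in(0,1]$, for bounded, radial, compactly supported $w$, provided that for some
$\sigma>0$
\begin{equation}\label{window}
\eps^{3-\sigma}\ll\mu^\beta\ll\eps\quad(\beta<1),\qquad\qquad
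\eps^{3}\ll\mu\ll\eps^{1+\sigma}\quad(\beta=1).
\end{equation}
The lower bounds are called admissibility and the upper bounds moderate confinement. It is also
assumed in \cite{B} that $\Phi_0\in H^4(\R^2)$ and that the energy per particle converges to the
effective energy of $\Phi_0$. Three expectations are formulated in \cite[Section~2]{B}: that
admissibility is unnecessary, that the evolution is free when $\mu^\beta\gg\eps$, and that
moderate confinement is only a technical requirement for $\beta=1$. We prove the first two. By
\eqref{intro:b}, the third is correct as long as $\ln\eps^{-1}=o(N)$, and beyond this threshold
the equation changes.

The coupling \eqref{intro:b} is known from the static problem. It goes back to Petrov, Holzmann
and Shlyapnikov \cite{PHS}, and Schnee and Yngvason \cite{SY} derived it for the ground state.
Since they treat the scattering length as a third free parameter, we do the same. Our theorem is
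then a dynamical counterpart of their condensation theorem \cite[Theorem~1.3]{SY}. Dimensional
reduction of the dynamics was also studied for cigar-shaped traps \cite{KT,BT} and for attractive
interactions \cite{Sh}.

Without strong confinement, the time-dependent Gross--Pitaevskii equation was derived by
Erd\H{o}s, Schlein and Yau, who also need only bounded energy per particle \cite{ESY}.
Quantitative results include \cite{P15,BS}, and hard spheres are considered in the preprint
\cite{P08}. For two-dimensional systems with exponentially short range we refer to \cite{JLP}
and, for anyons, to \cite{LT}.
\medskip

Our proof rests on an annihilation operator that carries the pair correlations of the removed
particle. Its commutator with $H(t)$ can be computed from the first moment of the energy alone.
We combine this with a logarithmic counting functional, for which no lower bound on the energy is
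needed. Several ingredients are borrowed. Weighted counting functionals, and the use of symmetry
in Section~\ref{sec:NLS}, come from Pickl \cite{P15}; see also \cite{B}. Trading a singular
potential for a soft one goes back to Dyson \cite{Dy}. Our correlation factor is modelled on the
trial function of \cite{SY}, and we use it like the oscillating test functions of Cioranescu and
Murat \cite{CM}. De Finetti measures were applied to dynamical problems in \cite{AN,CHPS}, and
the logarithmic weight is in the spirit of Crippa and De Lellis \cite{CDL}.

Section~\ref{sec:main} contains the assumptions and the theorem. In Section~\ref{sec:proof} we
deduce the theorem from three propositions. After the preliminaries of Section~\ref{sec:prelim},
the first proposition is proved in Section~\ref{sec:NLS} for $\beta\in(0,1)$ and in
Section~\ref{sec:GP} for $\beta=1$. The other two are proved in Section~\ref{sec:count}.
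\medskip

\noindent{\bf Notation.} Limits and the symbol $o(1)$ refer to a given sequence
$(N,\eps)\to(\infty,0)$, and estimates are meant for its late terms. We write $A\ls B$ or
$A=O(B)$ if $|A|\le CB$, with $C$ independent of $N$, $\eps$, $t\in[0,T]$ and the length $\ell$
introduced below. Scalar products are antilinear in the first entry. We put
$p=\one_{L^2(\R^2)}\otimes|\chie\rangle\langle\chie|$ and $q=1-p$. A subscript $j$ indicates
action on $z_j$, and $g^{(ij)}:=g(z_i-z_j)$. Finally, $J_\kappa:=\one(-\Delta_x\le\kappa^2)$.

\section{Main result}\label{sec:main}

The scattering length $a$ of a measurable function $w:\R^3\to[0,\infty]$ is defined by
\begin{equation}\label{def:a}
8\pi a=\inf\Big\{\int_{\R^3}2|\nabla\omega|^2+w|1-\omega|^2\;:\;\omega\in\dot H^1(\R^3)\Big\}.
\end{equation}
We fix $T<\infty$ and an arbitrary sequence $(N,\eps)\to(\infty,0)$, and assume the following.

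\begin{itemize}
\item[A1] \emph{Interaction potential.}
\begin{itemize}
\item[\textbullet] $\beta\in(0,1)$: The function $W$ is even,
$0\le W\le C\mu^{1-3\beta}\one_{|z|\le C\mu^\beta}$, and the limit
\begin{equation}\label{b:NLS}
b:=\lim\ \mu^{-1}\int_{\R^3}W(z)X(y/\eps)\dd z
\end{equation}
exists, with $X$ from \eqref{intro:X}.
\item[\textbullet] $\beta=1$: We have $W=r^{-2}w(\cdot/r)$ with $0<r=r_{N,\eps}\le\eps$. The
function $w:\R^3\to[0,\infty]$ is measurable, even, not almost everywhere zero, and integrable
outside some ball. The limits $\tau:=\lim r/\mu$ and $\lambda:=\lim N^{-1}\ln\eps^{-1}$ exist in
$[0,\infty]$. If $\tau=\infty$, we require that $\lambda>0$ and that $w$ vanishes outside the
unit ball. We set
\begin{equation}\label{b:GP}
b:=\Big(\frac{1}{8\pi\tau a\norm{\chi}_4^4}+\frac{\lambda}{4\pi}\Big)^{-1}\in[0,\infty).
\end{equation}
\end{itemize}
\item[A2] \emph{Confining potential.} The function $V^\perp\in L^1_{\rm loc}(\R)$ is bounded
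below, and the bottom $E_0$ of the spectrum of $-\partial_y^2+V^\perp$ is an isolated eigenvalue.
Its normalised eigenfunction $\chi>0$ has a bounded derivative.
\item[A3] \emph{External field.} The function $\Vp:[0,T]\times\R^3\to\R$ is $C^1$ in $t$. Both
$\Vp$ and $\partial_t\Vp$ are bounded on $[0,T]\times\R^3$ and continuous in $z$.
\item[A4] \emph{Initial data.} The vectors $\psi_0\in L^2_+(\R^{3N})$ are normalised and satisfy
$\lr{\psi_0,H(0)\psi_0}\ls N$. For some normalised $\Phi_0\in H^1(\R^2)$,
\[
\Tr\big|\gamma^{(1)}_{\psi_0}-|\Phi_0\chie\rangle\langle\Phi_0\chie|\big|\to0 .
\]
\end{itemize}
Here $\gamma^{(k)}_\psi$ is the $k$-particle reduced density matrix of trace one. The operator
$H(t)$ is defined by its quadratic form. In the presence of a hard core, it acts in the closure
of the form domain. Let $\psi(t)$ solve $\ii\partial_t\psi=H(t)\psi$ with $\psi(0)=\psi_0$, and
let $\Phi$ be the $H^1$-solution of \eqref{NLS}; both are discussed in
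Section~\ref{sec:prelim}. The two energies are
\[
E(t):=\frac1N\lr{\psi(t),H(t)\psi(t)},\qquad
\mathcal E(t):=\int_{\R^2}|\nabla\Phi(t)|^2+V_0(t)|\Phi(t)|^2+\frac b2|\Phi(t)|^4 .
\]

\begin{thm}\label{thm}
Let $\beta\in(0,1]$ and assume \emph{A1--A4}. Then, for every $k\ge1$,
\begin{align}
\sup_{t\in[0,T]}\Tr\Big|\gamma^{(k)}_{\psi(t)}
-|\Phi(t)\chie\rangle\langle\Phi(t)\chie|^{\otimes k}\Big|&\to0,\label{thm:1}\\
\sup_{t\in[0,T]}\big|E(t)-\mathcal E(t)-\big(E(0)-\mathcal E(0)\big)\big|&\to0.\label{thm:2}
\end{align}
\end{thm}

\begin{remark}
\begin{enumerate}
\item The limits in A1 always exist along a subsequence, and \eqref{model} with $\beta=1$ is the
case $r=\mu$, $\tau=1$. Hence no relation between $N$ and $\eps$ is imposed on the model
\eqref{model}. The excluded pair $(\tau,\lambda)=(\infty,0)$ corresponds to an infinite coupling.
\item Theorem~\ref{thm} contains \cite[Theorem~1]{B}, if the bounds on $\Vp$ there are read as
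locally uniform in time. Indeed, \eqref{window} gives $\lambda=0$ for $\beta=1$ and allows one to
replace $X$ by $X(0)=\norm{\chi}_4^4$ for $\beta<1$. If $E(0)\to\mathcal E(0)$, then
\eqref{thm:2} gives $E(t)\to\mathcal E(t)$.
\item Different values of $b$ give different limits in \eqref{thm:1}. If two solutions with
different couplings agreed up to a phase on a time interval, then $|\Phi(t)|$ would be constant
on the set where it is non-zero, which is impossible in $H^1(\R^2)$. For $r=\mu$, the equation of
\cite{B} therefore holds if and only if $\lambda=0$.
\item Initial data as in A4 exist for every $\Phi_0$. If $\beta<1$, or if $w\in L^1$ and
$\tau<\infty$, one can take $(\Phi_0\chie)^{\otimes N}$. In general, multiply this product by
$\min_{i<j}f^{(ij)}$ and normalise. For $\tau<\infty$, take
$f(z)=\min\{1,(|z|/(R_0r)-1)_+\}$, where $w$ is integrable on $|z|>R_0$. For $\tau=\infty$, take
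$f$ from case III of Section~\ref{subsec:micro}. By Young's inequality, the norm distance to the
product is $o(1)$, and each pair contributes $O(N^{-1})$ to the energy.
\item The proof uses compactness and gives no rate of convergence. Within the window
\eqref{window}, and under its stronger hypotheses, \cite{B} does give a rate.
\end{enumerate}
\end{remark}

\section{Proof of the main result}\label{sec:proof}

It is enough to show that every subsequence has a further subsequence along which the theorem
holds. We therefore pass to subsequences freely. By Lemma~\ref{lem:truncate}, we may assume in
the proof of \eqref{thm:1} that $\psi_0$ lies in the operator domain of $H(0)$ and that, for
$\beta=1$,
\begin{equation}\label{trunc}
W=r^{-2}\min\{w,M\}(\cdot/r),\qquad 1\le M=M_{N,\eps}\to\infty .
\end{equation}
Then $W$ is bounded, but no estimate will depend on $M$.

Let $\Q_n$ be the sesquilinear form of $\sum_{j\le n}h_j+\sum_{i<j\le n}W^{(ij)}\ge0$ on
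$L^2(\R^{3n})$, and put
\[
\enorm{\psi}^2:=\norm{\psi}^2+N^{-1}\Q_n(\psi,\psi).
\]
The only a priori information that we use is
\begin{equation}\label{apriori}
\sup_{t\in[0,T]}\enorm{\psi(t)}\ls1,
\end{equation}
which follows from A3, A4 and the energy identity \eqref{energy:N}.

\subsection{Removing a particle}

Fix an integer $L\ge1$ and let $N-L\le n\le N$. Fix also a radial function
$0\le\eta\in C_c^\infty(\R^2)$ with support in $\{1<|x|<2\}$ and $\int\eta=1$, and put
$\eta_s=s^{-2}\eta(\cdot/s)$. For $\ell\in(0,1)$, the density seen by particle $1$ on the scale
$\ell$ is
\[
\rho_\ell:=\frac1{n-1}\sum_{j=2}^n\eta_\ell(x_1-x_j).
\]

\begin{definition}\label{def:A}
Let $f:\R^3\to[0,1]$ be even and Lipschitz, and let $\phi\in H^4(\R^2)$. With
$F:=\prod_{j=2}^nf^{(1j)}$, define $\A:L^2_+(\R^{3n})\to L^2_+(\R^{3(n-1)})$ by
\[
(\A\psi)(z_2,\dots,z_n):=\int_{\R^3}\overline{\phi(x_1)}\,\chie(y_1)\,(F\psi)(z_1,\dots,z_n)\dd z_1 .
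\]
The same operator with $f=1$ is denoted by $\A_0$.
\end{definition}

The vector $\A^*\Psi$ is the symmetrisation of $F\Xi$, where
\[
\Xi:=\phi(x_1)\chie(y_1)\Psi(z_2,\dots,z_n).
\]
Our first proposition says that, for a good choice of $f$, the added particle feels the others
only through the mean field $b\rho_\ell$.

\begin{prop}\label{prop:comm}
Along a subsequence, one can choose $f=f_{N,\eps}$ such that the following holds, uniformly for
$\phi$ in bounded subsets of $H^4(\R^2)$.
\begin{enumerate}
\item $\enorm{\A\psi}\ls\enorm{\psi}$, \ $\enorm{\A^*\Psi}\ls\enorm{\Psi}$, \ and \
$\sup_{z_2,\dots,z_n}\int(1-F)^2\chie(y_1)^2\dd z_1\to0$.
\item For fixed $\ell\in(0,1)$, and uniformly for symmetric $\psi,\Psi$ with
$\enorm{\psi},\enorm{\Psi}\ls1$,
\[
\Q_n(\psi,\A^*\Psi)-\Q_{n-1}(\A\psi,\Psi)
=\big\langle\psi,(-\Delta_{x_1}+b\rho_\ell)\,\Xi\big\rangle+O(\ell^{1/2})+o(1).
\]
\end{enumerate}
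\end{prop}

No correlation structure is assumed for $\psi$ or $\Psi$ in part (b). This is why convergence of
the energy is not needed in A4.

\subsection{The counting functional}

\begin{definition}
For $\phi:[0,T]\to L^2(\R^2)$ with $\norm{\phi(t)}\le1$, let
$P^\phi:=|\phi(t)\chie\rangle\langle\phi(t)\chie|$ and
\[
\Pi_k^\phi(t):=\lr{\psi(t),P^\phi_1\cdots P^\phi_k\psi(t)},\qquad
\alpha_L^\phi(t):=\sum_{k=1}^L\frac{1-\Pi_k^\phi(t)}{k}.
\]
\end{definition}

If a positive fraction of the particles leaves the condensate, then $\alpha_L^\Phi$ grows like
$\ln L$. So it suffices to bound $\alpha^\Phi_L$ uniformly in $L$.

\begin{prop}\label{prop:dt}
Let $\phi\in C^1([0,T];H^4(\R^2))$ with $\norm{\phi(t)}\le1$, and let
$\xi:=(-\ii\partial_t-\Delta_x+V_0)\phi$. Define
\[
B_k:=\Big(|\xi\chie\rangle\langle\phi\chie|_1+b\,\eta_\ell(x_1-x_{k+1})P_1^\phi\Big)
P_2^\phi\cdots P_k^\phi,\qquad
G^\phi_{L,\ell}(t):=2\sum_{k=1}^L\Im\lr{\psi(t),B_k\psi(t)}.
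\]
Then, with a constant $C_{L,\phi}$ independent of $\ell\in(0,1)$,
\[
\limsup_{(N,\eps)}\ \sup_{t\in[0,T]}
\Big|\alpha_L^\phi(t)-\alpha_L^\phi(0)-\int_0^tG^\phi_{L,\ell}(s)\dd s\Big|\le C_{L,\phi}\,\ell^{1/2}.
\]
\end{prop}

\begin{prop}\label{prop:bound}
The functions $J_\kappa\Phi$ belong to $C^1([0,T];H^4(\R^2))$. There is a constant $C_T$,
independent of $L$, such that
\[
\limsup_{\kappa\to\infty}\ \limsup_{\ell\to0}\ \limsup_{(N,\eps)}
\int_0^T\big|G^{J_\kappa\Phi}_{L,\ell}(t)\big|\dd t\le C_T .
\]
\end{prop}

\subsection{Proof of Theorem~\ref{thm}}

The operators $P_j^\Phi$ are commuting projections, so
\begin{equation}\label{Pi}
1-\Pi_1^\Phi\le1-\Pi_k^\Phi\le k(1-\Pi_1^\Phi).
\end{equation}
In particular, $\alpha_L^\Phi(0)\to0$ by A4. Moreover,
$|\alpha_L^{J_\kappa\Phi}-\alpha_L^\Phi|\le2L\norm{J_\kappa\Phi-\Phi}\le CL/\kappa$. We apply
Propositions~\ref{prop:dt} and~\ref{prop:bound}, and let first $(N,\eps)\to(\infty,0)$, then
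$\ell\to0$ and then $\kappa\to\infty$. Together with \eqref{Pi}, this gives
\[
\Big(\sum_{k=1}^L\frac1k\Big)\limsup_{(N,\eps)}\sup_t\big(1-\Pi_1^\Phi(t)\big)
\le\limsup_{(N,\eps)}\sup_t\alpha_L^\Phi(t)\le C_T .
\]
As $L$ is arbitrary, $\sup_t(1-\Pi_1^\Phi(t))\to0$. The trace norm in \eqref{thm:1} is at most
$2(1-\Pi_k^\Phi)^{1/2}$, so \eqref{thm:1} follows from \eqref{Pi}.

We now return to the original interaction. By \eqref{energy:NLS} and \eqref{energy:N}, the
supremum in \eqref{thm:2} is at most
\[
\int_0^T\Big|\Tr\big(\partial_t\Vp\gamma^{(1)}_{\psi(t)}\big)-\lr{\Phi,\partial_tV_0\,\Phi}\Big|\dd t .
\]
This tends to zero by \eqref{thm:1}, A3 and dominated convergence. \qed

\section{Preliminaries}\label{sec:prelim}

\begin{lem}\label{lem:NLS}
Equation \eqref{NLS} has a unique solution $\Phi\in C([0,T];L^2)\cap L^\infty([0,T];H^1)$. It
satisfies $\norm{\Phi(t)}=1$, $\Phi\in L^4([0,T];L^\infty)$, and
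\begin{equation}\label{energy:NLS}
\mathcal E(t)=\mathcal E(0)+\int_0^t\lr{\Phi,\partial_sV_0\,\Phi}\dd s .
\end{equation}
\end{lem}

\begin{proof}
This is standard, but we give the argument because $V_0$ is not differentiable in $x$. Applying
$J_\kappa$ to the datum and to the right side of \eqref{NLS} gives an ordinary differential
equation in the range of $J_\kappa$. It conserves mass and satisfies \eqref{energy:NLS}. Its
solutions are thus bounded in $L^\infty H^1\cap W^{1,\infty}H^{-1}$. A subsequence converges
weakly in $H^1$ for every $t$, and the limit solves \eqref{NLS} by Rellich's theorem. Solutions in
this class conserve mass, so the convergence is strong in $L^2$. Hence ``$\le$'' holds in
\eqref{energy:NLS}.

Any solution in this class has $(\ii\partial_t+\Delta)\Phi\in L^\infty L^2$. Let $\Phi_\nu$ be
its Littlewood--Paley piece at dyadic frequency $\nu\ge1$, with $\Phi_1$ containing the low
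frequencies. As in \cite{BGT}, we use the Strichartz estimate
\[
\norm{u}_{L^4(I\times\R^2)}\ls\norm{u}_{L^\infty(I;L^2)}+\norm{(\ii\partial_t+\Delta)u}_{L^1(I;L^2)}
\]
on intervals of length at most $\nu^{-1}$. For $u=\Phi_\nu$, the right side is $O(\nu^{-1})$.
Summing over the intervals gives $\norm{\Phi_\nu}_{L^4L^4}\ls\nu^{-3/4}$, and Bernstein's
inequality gives $\norm{\Phi_\nu}_{L^4L^\infty}\ls\nu^{-1/4}$. Therefore $\Phi\in L^4L^\infty$.
Uniqueness now follows from Gr\"onwall's inequality in $L^2$. Solving backwards from time $t$
yields ``$\ge$'' in \eqref{energy:NLS}.
\end{proof}

Next, we turn to the many-body evolution for the original, possibly infinite, interaction. Let
$H_0$ be the operator associated with the closed form $\Q_N$ on symmetric functions. It acts in
the closure $\mathcal H$ of the form domain. Bounded symmetric Lipschitz multipliers preserve the
form domain. By approximation, all bounded symmetric multipliers preserve $\mathcal H$. Thus
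$H(t)-H_0$ is a bounded, strongly $C^1$ family on $\mathcal H$. For such a perturbation, the
Dyson series defines a unitary propagator that preserves the domain of $H_0$ \cite{Ka}, and
\begin{equation}\label{energy:N}
E(t)=E(0)+\int_0^t\Tr\big(\partial_s\Vp\gamma^{(1)}_{\psi(s)}\big)\dd s .
\end{equation}
This identity bounds the propagator in the form norm, so it extends to the form domain.

\begin{lem}\label{lem:truncate}
It suffices to prove \eqref{thm:1} for $\psi_0$ in the operator domain and, if $\beta=1$, for
interactions of the form \eqref{trunc}.
\end{lem}

\begin{proof}
Fix $(N,\eps)$, and let $H_0^M$ be the operator with $\min\{w,M\}$ in place of $w$. We use the
monotone convergence theorem \cite{Si}: if closed non-negative forms increase to a limit form,
then the resolvents converge strongly to the resolvent of the limit operator, extended by zero on
the orthogonal complement of its form domain. It follows that $g(H_0^M)\to g(H_0)$ strongly on
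$\mathcal H$ for $g\in C_0([0,\infty))$. Hence $e^{-\ii tH_0^M}\to e^{-\ii tH_0}$ strongly on
$\mathcal H$, locally uniformly in $t$. By the Dyson series, the same holds for the full
propagators.

We can therefore choose $M=M_{N,\eps}\ge N$ such that the two evolutions of $\psi_0$ differ by at
most $N^{-1}$ on $[0,T]$. The truncation only lowers the energy. Finally, we replace $\psi_0$ by
a normalised vector in the operator domain whose distance to $\psi_0$ in the form norm is at most
$N^{-1}$.
\end{proof}

From now on $W$ is bounded. We introduce $D:=\chie\nabla(\chie)^{-1}=(\nabla_x,D_y)$. Then
\begin{equation}\label{D}
\lr{u,hv}=\lr{Du,Dv},\qquad D(gu)=gDu+u\nabla g,\qquad uDv-vDu=u\nabla v-v\nabla u
\end{equation}
for $u,v$ in the form domain of $h$ and bounded Lipschitz $g$. The first identity is the ground
state representation. For symmetric $\psi$ we have
\begin{equation}\label{sym}
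\norm{D_1\psi}\ls\enorm{\psi},\qquad \norm{(W^{(12)})^{1/2}\psi}\ls N^{-1/2}\enorm{\psi}.
\end{equation}

\begin{lem}\label{lem:one}
Let $\norm{u}_h^2:=\norm{u}^2+\norm{Du}^2$ and $Y(z):=e^{-|z|/\eps}/(4\pi|z|)$. Uniformly in
$z'=(x',y')\in\R^3$ and $0<s\le\frac12$,
\begin{enumerate}
\item $\eps^{-1}\norm{qu}+\norm{\partial_yqu}\ls\norm{D_yu}$, also for the norms in $y$ at fixed
$x$, and $\norm{\nabla u}\ls\eps^{-1}\norm{u}_h$;
\item $\int|g(x-x')||u|^2\ls\norm{g}_{L^2(\R^2)}\norm{u}_h^2$;
\item $\norm{\one_{|x-x'|\le s}\,u}^2\ls s^2\ln s^{-1}\,\norm{u}_h^2$;
\item $\norm{\one_{|z-z'|\le s}\,u}^2\ls s^2\big(1+\frac s\eps\ln s^{-1}\big)\norm{u}_h^2$;
\item $\int Y(z-z')|u|^2\ls\eps^{-1/2}\norm{u}_h^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the spectral gap in A2, from $D_yp=0$, and from
$\norm{\partial_yu}^2\le\norm{D_yu}^2+C\eps^{-2}\norm{u}^2$. For (b) and (c), use H\"older's
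inequality in $x$ and $\norm{v}_{L^\nu(\R^2)}\le C\sqrt\nu\,\norm{v}_{H^1(\R^2)}$, with $\nu=4$
and $\nu=2+\ln s^{-1}$, respectively. For (d), Hardy's inequality and (a) give
$\norm{\one_{|z-z'|\le s}qu}\ls s\norm{u}_h$. For $pu$ we use (c) and
$\int_{|y-y'|\le s}(\chie)^2\ls s/\eps$. Finally, the integral in (e) is at most
$\norm{|z-z'|^{-1}u}\,\norm{e^{-|x-x'|/\eps}u}\ls\eps^{-1}\eps^{1/2}\norm{u}_h^2$, by Hardy's
inequality, (a) and (b).
\end{proof}

In the rest of this section and in Sections~\ref{sec:NLS} and~\ref{sec:GP}, the vectors $\psi$
and $\Psi$ are symmetric, and $\enorm{\psi}$, $\enorm{\Psi}$, $\norm{\phi}_{H^4}\ls1$. In
particular, $\phi$, $\nabla\phi$ and $\Delta\phi$ are bounded.

\begin{lem}\label{lem:algebra}
Let $f$ be as in Definition~\ref{def:A}, and suppose that
\begin{equation}\label{star}
\sup_{z'}\int_{\R^3}\big(|\nabla f|^2+Wf^2\big)(z-z')\,\chie(y)^2\dd z\ls N^{-1}.
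\end{equation}
Then $\enorm{\A\psi},\enorm{\A^*\Psi}\ls1$, and
\begin{equation}\label{algebra}
\Q_n(\psi,\A^*\Psi)-\Q_{n-1}(\A\psi,\Psi)=\lr{F\psi,-\Delta_{x_1}\Xi}+\T .
\end{equation}
Here, with $F':=\prod_{j=3}^nf^{(1j)}$ and $D_{12}:=D_1-D_2$,
\[
\T:=(n-1)\int F'\Big[(\nabla f)^{(12)}\cdot\big(\Xi\,D_{12}\bar\psi-\bar\psi\,D_{12}\Xi\big)
+(Wf)^{(12)}\,\Xi\,\bar\psi\Big].
\]
\end{lem}

\begin{proof}
Let $j,l\ge2$. The Cauchy--Schwarz inequality in $z_1$ and \eqref{star} give
\[
\norm{D_j\A\psi}\ls\norm{D_j\psi}+N^{-1/2},\qquad
\norm{(W^{(jl)})^{1/2}\A\psi}\ls\norm{(W^{(jl)})^{1/2}\psi}.
\]
This bounds $\enorm{\A\psi}$. The same two estimates hold with $(F\Xi,\Psi)$ in place of
$(\A\psi,\psi)$. In addition, \eqref{star} gives $\norm{D_1(F\Xi)}\ls1+N\cdot N^{-1/2}$ and
$\sum_j\int W^{(1j)}|F\Xi|^2\ls1$. Hence $\Q_n(F\Xi,F\Xi)\ls N$, and symmetrisation does not
increase this quantity.

As $\psi$ is symmetric, $\Q_n(\psi,\A^*\Psi)=\Q_n(\psi,F\Xi)$. For every $j\ge1$,
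\[
\lr{D_j\psi,D_j(F\Xi)}=\lr{D_j(F\psi),D_j\Xi}
+\int\nabla_jF\cdot\big(\Xi\,D_j\bar\psi-\bar\psi\,D_j\Xi\big).
\]
The first term on the right equals $\lr{F\psi,-\Delta_{x_1}\Xi}$ for $j=1$ and
$\lr{D_j\A\psi,D_j\Psi}$ for $j\ge2$. The latter terms and the interactions among the particles
$2,\dots,n$ add up to $\Q_{n-1}(\A\psi,\Psi)$. What remains is $\T$, by symmetry in
$z_2,\dots,z_n$ and because $\nabla_1F=-\sum_{j\ge2}\nabla_jF$ and
$\nabla_2F=-F'(\nabla f)^{(12)}$.
\end{proof}

\section{Proofs for $\beta\in(0,1)$}\label{sec:NLS}

\subsection{Averaging a soft potential}

The lemmas of this subsection will also be used for $\beta=1$. For a bounded kernel $K$, let
\[
\I[K]:=\sum_{j=2}^n\lr{\psi,K(z_1,z_j)\,\Xi}=(n-1)\lr{\psi,K(z_1,z_2)\,\Xi}.
\]
We identify a function $U(z)$ with the kernel $U(z_1-z_2)$, and a function $K(x,y')$ with the
kernel $K(x_1-x_2,y_2)$. Thus $\I[\eta_\ell]=(n-1)\lr{\psi,\rho_\ell\,\Xi}$.

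We consider real potentials satisfying
\begin{equation}\label{soft}
|U|\ls\mu s^{-3}\one_{|z|\le s},
\end{equation}
together with their successive averages
\begin{gather*}
\overline U(x,y'):=\int U(x,y-y')\chie(y)^2\dd y,\qquad
\overline m_U(y'):=\int\overline U(x,y')\dd x,\\
m_U:=\int\overline m_U(y')\chie(y')^2\dd y'=\frac1\eps\int U(z)X(y/\eps)\dd z .
\end{gather*}
Since $(\chie)^2\ls\eps^{-1}$, we have $|\overline U|\ls N^{-1}s^{-2}\one_{|x|\le s}$ and
$|\overline m_U|\ls N^{-1}$.

\begin{lem}\label{lem:3d}
If $U$ satisfies \eqref{soft}, then $|\I[U]-\I[\overline U]|^2\ls\mu/s+\eps^{1/2}$.
\end{lem}

\begin{proof}
The difference equals $\lr{q_1\psi,\sum_jU^{(1j)}\Xi}$. By Lemma~\ref{lem:one}(a),
$\norm{(\eps^{-2}-\Delta_1)^{1/2}q_1\psi}\ls1$. The operator $(\eps^{-2}-\Delta)^{-1}$ is
convolution with $Y\ge0$, and $|\phi\chie|^2\ls\eps^{-1}$. With $g:=|U(-\,\cdot)|*Y*|U|$, we
obtain
\[
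\Big\|(\eps^{-2}-\Delta_1)^{-1/2}\sum_{j\ge2}U^{(1j)}\Xi\Big\|^2
\ls\frac1\eps\sum_{j,l\ge2}\int g(z_j-z_l)|\Psi|^2 .
\]
As $g(0)\le\norm{U}_1\norm{Y*|U|}_\infty\ls\mu^2/s$, the terms with $j=l$ contribute
$O(N\eps^{-1}\mu^2/s)=O(\mu/s)$. By Lemma~\ref{lem:one}(e), the others contribute
$O(N^2\eps^{-1}\mu^2\eps^{-1/2})=O(\eps^{1/2})$.
\end{proof}

\begin{lem}\label{lem:2d}
Let $0<s_0\le s_1\le1$. Suppose that $\int K(x,y')\dd x=0$ for all $y'$ and that
\[
|K(x,y')|\ls K_0(x):=N^{-1}\big(s_0^{-2}\one_{|x|\le2s_0}+s_1^{-2}\one_{|x|\le2s_1}\big).
\]
Then $|\I[K]|^2\ls s_1+N^{-1}\big(1+\ln(s_1/s_0)\big)$.
\end{lem}

\begin{proof}
We have $K=\operatorname{div}_x\mathbf E$ with
$\mathbf E(\cdot,y'):=\frac{x}{2\pi|x|^2}*K(\cdot,y')$. Put
$e(x):=\min\{|x|^{-1},s_1|x|^{-2}\}$. Then $|\mathbf E|\ls K_0*e$. This is immediate for
$|x|\le4s_1$. For $|x|>4s_1$, it holds because the vanishing mean gives
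$|\mathbf E|\ls s_1|x|^{-2}\norm{K_0}_1$.

Let $u:=\int\chie(y_1)\psi\dd y_1$, so that $\norm{\nabla_{x_1}(\phi\bar u)}\ls1$. Integration by
parts in $x_1$ and the Cauchy--Schwarz inequality give
\[
|\I[K]|^2\ls\int\Big(\sum_{j\ge2}(K_0*e)(x_1-x_j)\Big)^2|\Psi|^2\dd x_1\dd z_2\cdots\dd z_n
\ls N\norm{K_0*e}_2^2+N^2\norm{K_0}_1^2\norm{e*e}_2 .
\]
In the last step we expanded the square, integrated over $x_1$, and applied
Lemma~\ref{lem:one}(b) to the off-diagonal terms. By Young's inequality,
$\norm{e*e}_2\le\norm{e}_{4/3}^2\ls s_1$ and
\[
\norm{K_0*e}_2\le\norm{K_0}_2\norm{e\one_{|x|\le s_0}}_1+\norm{K_0}_1\norm{e\one_{|x|>s_0}}_2
\ls N^{-1}\big(1+\ln(s_1/s_0)\big)^{1/2}.\qedhere
\]
\end{proof}

The function $d:=\overline m_U-m_U$ satisfies $|d|\ls N^{-1}$ and $p_2\,d(y_2)\,p_2=0$. Hence, for
every $s'>0$,
\begin{equation}\label{transverse}
\I[d\,\eta_{s'}]=(n-1)\Big(\lr{q_2\psi,d(y_2)\eta_{s'}(x_1-x_2)\,\Xi}
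+\lr{p_2\psi,d(y_2)\eta_{s'}(x_1-x_2)\,q_2\Xi}\Big).
\end{equation}

\begin{lem}\label{lem:average}
Let $U$ satisfy \eqref{soft} with $s\to0$, $\mu/s\to0$ and $\ln s^{-1}=o(N)$. If $Nm_U\to b$,
then $\I[U]=b\lr{\psi,\rho_\ell\,\Xi}+O(\ell^{1/2})+o(1)$.
\end{lem}

\begin{proof}
We decompose the kernel as
\[
U=(U-\overline U)+(\overline U-\overline m_U\eta_\ell)+d\,\eta_\ell+m_U\eta_\ell .
\]
The first term contributes $o(1)$ by Lemma~\ref{lem:3d}. The second contributes
$O(\ell^{1/2})+o(1)$ by Lemma~\ref{lem:2d} with $(s_0,s_1)=(s,\ell)$. The third contributes
$O(\eps\ell^{-2})$ by \eqref{transverse} and Lemma~\ref{lem:one}(a). The last one gives
$(n-1)m_U\lr{\psi,\rho_\ell\,\Xi}$, and $\rho_\ell$ is bounded for fixed $\ell$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comm} for $\beta\in(0,1)$}

We take $f=1$. Then \eqref{star} holds because $\norm{W}_1\ls\mu$. By Lemma~\ref{lem:algebra},
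it remains to evaluate $\T=\I[W]$. By \eqref{b:NLS}, $Nm_W\to b$. Along a subsequence, either
$\eps\gs\mu^\beta$ or $\eps/\mu^\beta\to0$.

In the first case $\mu^{1-\beta}=\eps/(N\mu^\beta)\gs N^{-1}$, so that $\ln\mu^{-1}\ls\ln N$.
Lemma~\ref{lem:average} with $U=W$ and $s=C\mu^\beta$ gives the claim.

In the second case we integrate over $x$ first and find
$\overline m_W\ls\mu^{1-\beta}=o(N^{-1})$. Hence $b=0$, and \eqref{sym} gives
\[
|\I[W]|\le N\norm{(W^{(12)})^{1/2}\psi}\,\norm{(W^{(12)})^{1/2}\Xi}
\ls\big(N\norm{\overline m_W}_\infty\big)^{1/2}\to0 .\tag*{\qed}
\]

\section{Proofs for $\beta=1$}\label{sec:GP}

Along a subsequence, we are in one of three cases:
\[
\text{I: }\ \tau<\infty,\ \eps>N^{-5};\qquad
\text{II: }\ \tau<\infty,\ \eps\le N^{-5};\qquad
\text{III: }\ \tau=\infty .
\]
In case I we have $\lambda=0$. In case III we have $\lambda>0$, so that eventually
$\eps\le N^{-5}$.

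\subsection{Microscopic structure}\label{subsec:micro}

We cut off the three-dimensional correlations at a length $\ell_3$ and the two-dimensional ones
at a length $\ell_2$, where
\[
\ell_3:=R\mu,\qquad R:=\min\{N,\eps^{-1}\}^{1/4}\to\infty,\qquad \ell_2:=N^{-4}.
\]

\paragraph{The three-dimensional factor (cases I and II).}
Let $W':=W\one_{|z|\le\ell_3/4}$. Since $r\ls\mu$ and $\ell_3/r\to\infty$,
\begin{equation}\label{tail}
\norm{W-W'}_1\le r\int_{|z|>\ell_3/(4r)}w=o(\mu).
\end{equation}
Let $\fa$ be the scattering length of $W'$. We claim that $\fa/r\to a$. By scaling and
monotonicity, it suffices to show that the scattering lengths $a_k\le a$ of
$\min\{w,k\}\one_{|z|\le k}$ tend to $a$. The corresponding minimisers in \eqref{def:a} are
bounded in $\dot H^1$, so a subsequence converges weakly and almost everywhere. Fatou's lemma
then gives $a\le\lim a_k$.

Let $\omega$ be the minimiser in \eqref{def:a} for $W'$. It satisfies $0\le\omega\le1$ and
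$-2\Delta\omega=W'(1-\omega)$. Hence $\omega$ is Lipschitz, and
\[
\omega=\frac1{8\pi|\cdot|}*\big(W'(1-\omega)\big),\qquad \int W'(1-\omega)=8\pi\fa .
\]
In particular, $\omega+\ell_3|\nabla\omega|\ls\fa/\ell_3$ for $|z|\ge\ell_3/2$. Take a smooth
radial function $0\le\theta\le1$ with $\theta=1$ for $|z|\le\frac12$ and $\theta=0$ for
$|z|\ge1$, and define
\[
f_3:=1-\theta(\cdot/\ell_3)\,\omega,\qquad U:=(-2\Delta+W')f_3 .
\]
Only terms with a derivative on $\theta$ survive in $U$. Using $\fa\ls\mu\le\ell_3$, we find
\begin{equation}\label{f3}
|U|\ls\fa\,\ell_3^{-3}\one_{|z|\le\ell_3},\qquad \int U=8\pi\fa,\qquad
\int|\nabla f_3|^2+W'f_3^2\ls\fa .
\end{equation}
Thus $U$ satisfies \eqref{soft} with $s=\ell_3$. As $X$ is continuous and $\ell_3/\eps\to0$,
\begin{equation}\label{mU}
m_U=\frac{8\pi\fa}{\eps}\big(\norm{\chi}_4^4+o(1)\big),\qquad Nm_U\to8\pi\tau a\norm{\chi}_4^4 .
\end{equation}

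\paragraph{The two-dimensional factor (cases II and III).}
Let $\Lambda:=\ln(\ell_2/\eps)\ge\ln N$, so that $\Lambda/N\to\lambda$. For $c\in[0,1]$, define
on $\R^2$
\[
f_2:=1-\frac{1-c}{\Lambda}\,\ln|\cdot|*(\eta_{\ell_2}-\eta_\eps),\qquad
m:=\frac{4\pi(1-c)}{\Lambda}.
\]
By Newton's theorem, $f_2$ is radially non-decreasing, equals $c$ for $|x|\le\eps$ and $1$ for
$|x|\ge2\ell_2$, and satisfies $|\nabla f_2|\le(1-c)/(\Lambda|x|)$. Moreover,
\begin{equation}\label{f2}
-2\Delta f_2=m(\eta_{\ell_2}-\eta_\eps),\qquad \int_{\R^2}|\nabla f_2|^2\ls m .
\end{equation}

\begin{definition}
We choose $f$ as follows.
\[
\begin{array}{lll}
\text{I:}& f=f_3, & c:=1,\quad m:=m_U;\\[2pt]
\text{II:}& f(z)=f_2(x)f_3(z),\quad & c:=(1+m_U\Lambda/4\pi)^{-1},\ \text{ so that } m=c\,m_U;\\[2pt]
\text{III:}& f(z)=f_2(x), & c:=0,\quad W':=W.
\end{array}
\]
In each case we put $\sigma:=(-2\Delta+W')f$.
\end{definition}

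In case II, $f_2=c$ on the supports of $1-f_3$ and $W'$, and $f_3=1$ on the support of
$\nabla f_2$. In case III, $Wf=0$ because $r\le\eps$. Therefore
\begin{equation}\label{sigma}
\sigma=U\ \ \text{(I)},\qquad \sigma=cU+m(\eta_{\ell_2}-\eta_\eps)\ \ \text{(II)},\qquad
\sigma=m(\eta_{\ell_2}-\eta_\eps)\ \ \text{(III)}.
\end{equation}
In case II, the choice of $c$ makes the averages of $cU$ and $m\eta_\eps$ cancel. It gives
$m^{-1}=m_U^{-1}+\Lambda/4\pi$, which is the origin of \eqref{b:GP}. In all cases,
\begin{equation}\label{m}
Nm\to b,\qquad m\ln\mu^{-1}\ls1,\qquad \norm{\partial_yf}_{L^2(\R^3)}^2\ls\eps m .
\end{equation}
The first statement follows from \eqref{mU}. For the second, use $\ln\mu^{-1}\le6\ln N$ in
case I, and $\ln\mu^{-1}=\Lambda+5\ln N$ and $m\Lambda\le4\pi$ otherwise. For the third, note
that $\partial_yf=0$ in case III. In the other cases $\partial_yf=c\,\partial_yf_3$, and
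$c^2\fa\ls\eps c\,m_U=\eps m$.

The bound \eqref{star} follows from \eqref{tail}, \eqref{f3}, \eqref{f2} and \eqref{m}. The
functions $1-f$ and $W'$ are supported in the set
\[
S:=\{|z|\le\ell_3\}\ \ \text{(I)},\qquad S:=\{|x|\le2\ell_2\}\ \ \text{(II, III)}.
\]
Since $(1-F)^2\le\sum_j\one_S^{(1j)}$, the integral in Proposition~\ref{prop:comm}(a) is
$O(N\ell_3^3/\eps)$ in case I and $O(N\ell_2^2)$ otherwise. Both quantities tend to zero.
Together with Lemma~\ref{lem:algebra}, this proves Proposition~\ref{prop:comm}(a).

\subsection{Replacing the interaction by $\sigma$}

Let $\B$ be the set of configurations with $z_2-z_l\in2S$ for some $l\ge3$. It does not depend on
$z_1$. Put $\delta:=\ell_3$ in case I and $\delta:=\ell_2^{1/2}$ otherwise. We apply
Lemma~\ref{lem:one}(d) in case I, where $(\ell_3/\eps)\ln\ell_3^{-1}\ls N^{-3/4}\ln N$, and
Lemma~\ref{lem:one}(b) otherwise. This gives
\begin{equation}\label{bad}
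\norm{\one_S^{(12)}\psi}\ls\delta,\qquad\norm{\one_\B\Psi}\ls N^{1/2}\delta,\qquad
N\delta\le\eps^{3/4}+N^{-1}\to0 .
\end{equation}

\begin{lem}\label{lem:sigma}
We have $\T=\I[\sigma]+o(1)$.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, \eqref{sym} and \eqref{tail}, the contribution of $W-W'$ to
$\T$ is $O(N\cdot N^{-1/2}\eps^{-1/2}\norm{W-W'}_1^{1/2})=o(1)$. The rest is
$(n-1)\int F'\mathcal J$, where
\[
\mathcal J:=(\nabla f)^{(12)}\cdot\big(\Xi\,D_{12}\bar\psi-\bar\psi\,D_{12}\Xi\big)
+(W'f)^{(12)}\,\Xi\,\bar\psi .
\]
On the support of $\mathcal J$ we have $z_1-z_2\in S$, and there $F'=1$ outside $\B$. We apply
the Cauchy--Schwarz inequality, and use \eqref{star} for the $z_1$-integral in the factors
containing $\Xi$. This gives
\[
N\int\one_\B|\mathcal J|
\ls N^{1/2}\norm{\one_\B\Psi}\big(\norm{D_{12}\psi}+\norm{(W^{(12)})^{1/2}\psi}\big)
+N^{1/2}\norm{\one_S^{(12)}\psi}\big(1+\norm{D_2\Psi}\big)\ls N\delta .
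\]
So we may replace $F'$ by $1$.

Let $\nabla_{12}:=\nabla_1-\nabla_2$. By \eqref{D},
$\Xi\,D_{12}\bar\psi-\bar\psi\,D_{12}\Xi=\nabla_{12}(\Xi\bar\psi)-2\bar\psi\,\nabla_{12}\Xi$. An
integration by parts therefore yields
\[
(n-1)\int\mathcal J=\I[\sigma]-2(n-1)\int\bar\psi\,(\nabla f)^{(12)}\cdot\nabla_{12}\Xi .
\]
By \eqref{star}, the $x$-components of the last term are
$O(N^{1/2}\norm{\one_S^{(12)}\psi})=o(1)$. The $y$-component vanishes in case III, and otherwise
its integrand is supported in $|z_1-z_2|\le\ell_3$. By A2, Lemma~\ref{lem:one}(a) and \eqref{m},
\[
\norm{(\partial_yf)^{(12)}(\partial_{y_1}-\partial_{y_2})\Xi}^2
\ls\eps^{-3}\norm{\partial_yf}_2^2\ls\eps^{-2}m .
\]
By Lemma~\ref{lem:one}(d) and \eqref{m}, the square of the $y$-component is thus bounded by a
constant times
\[
N^2\,\frac{m}{\eps^2}\,\ell_3^2\Big(1+\frac{\ell_3}{\eps}\ln\ell_3^{-1}\Big)
=R^2m+\frac{R^3}{N}\,m\ln\ell_3^{-1}\ls N^{-1/4}.\qedhere
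\]
\end{proof}

\subsection{Estimates for an isolated pair}

In cases II and III, Lemma~\ref{lem:2d} cannot be used between the scales $\eps$ and $\ell_2$,
because $\Lambda/N$ need not be small. We use instead that an isolated pair carries little
energy. Let
\[
\G:=\{|x_1-x_2|\le2\ell_2\}\setminus\B .
\]
This set depends only on the $x$-variables. On $\G$, each of the particles $1$ and $2$ is the
only one within $x$-distance $2\ell_2$ of the other. The $n-1$ images of $\G$ under the exchanges
$2\leftrightarrow j$, $j\ge2$, are therefore disjoint. The same is true for the exchanges
$1\leftrightarrow j$, $j\ne2$. By the symmetry of $\psi$ and \eqref{sym},
\begin{equation}\label{local}
\int_\G\Big(|D_1\psi|^2+|D_2\psi|^2+W^{(12)}|\psi|^2\Big)\ls N^{-1}.
\end{equation}
We will also use that
\begin{equation}\label{etaeps}
\sup_{x_2}\int\eta_\eps(x_1-x_2)^2|\phi(x_1)\chie(y_1)|^2\dd z_1\ls\eps^{-2}.
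\end{equation}

\begin{lem}\label{lem:II}
In case II, $\I[d\,\eta_\eps]=o(1)$, where $d=\overline m_U-m_U$.
\end{lem}

\begin{proof}
In \eqref{transverse}, we split the first scalar product into the parts on $\G$ and on $\B$. With
\eqref{etaeps} and $|d|\ls N^{-1}$, we obtain
\[
|\I[d\,\eta_\eps]|\ls\eps^{-1}\Big(\norm{\one_\G q_2\psi}+\norm{q_2\psi}\norm{\one_\B\Psi}
+\norm{\one_S^{(12)}\psi}\norm{q_2\Psi}\Big).
\]
Lemma~\ref{lem:one}(a) and \eqref{local} give $\norm{\one_\G q_2\psi}\ls\eps N^{-1/2}$ and
$\norm{q_2\psi},\norm{q_2\Psi}\ls\eps$. By \eqref{bad}, the right side is
$O(N^{-1/2}+N^{1/2}\delta)$.
\end{proof}

\begin{lem}\label{lem:III}
In case III, $m\,\I[\eta_\eps]=o(1)$.
\end{lem}

\begin{proof}
We first show that functions $u(x,y_1,y_2)$ on $\Omega:=\{|x|\le2\eps\}\times\R^2$ satisfy
\begin{equation}\label{cell}
\frac{r}{\eps^3}\int_\Omega|u|^2\ls
\int_\Omega|\nabla_xu|^2+|D_{y_1}u|^2+|D_{y_2}u|^2+W(x,y_1-y_2)|u|^2=:\mathfrak q .
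\end{equation}
By scaling, we may take $\eps=1$ and $r\le1$. Put $\widetilde W:=r^{-2}\min\{w,1\}(\cdot/r)\le W$.
Write $u=\zeta\,\chi(y_1)\chi(y_2)+v$, with $\zeta\in\mathbb C$ and $v$ orthogonal to
$\chi\otimes\chi$ in $L^2(\Omega)$. The Poincar\'e inequality on the disc and A2 give
$\norm{v}_{H^1(\Omega)}^2\ls\mathfrak q$. Since $\norm{\widetilde W}_{3/2}\ls1$, Sobolev's
inequality in $(x,y_1)$ gives $\int\widetilde W|v|^2\ls\mathfrak q$. As $X$ is continuous and
positive,
\[
r|\zeta|^2\ls|\zeta|^2\int\widetilde W(z)X(y)\dd z
\le2\int_\Omega\widetilde W(x,y_1-y_2)\big(|u|^2+|v|^2\big)\ls\mathfrak q .
\]
This proves \eqref{cell}.

We apply \eqref{cell} to $\psi$, with $x=x_1-x_2$ and with $x_2,z_3,\dots,z_n$ fixed outside
$\B$. By \eqref{local}, $\norm{\one_\G\one_{|x_1-x_2|\le2\eps}\psi}^2\ls\eps^2\mu/r$. On $\B$ we
use Lemma~\ref{lem:one}(c) instead. With \eqref{etaeps}, \eqref{bad} and \eqref{m},
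\[
m|\I[\eta_\eps]|\ls Nm\Big((\mu/r)^{1/2}+(\ln\eps^{-1})^{1/2}\norm{\one_\B\Psi}\Big)
\ls(\mu/r)^{1/2}+N\delta\to0 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comm} for $\beta=1$}

Part (a) was shown in Section~\ref{subsec:micro}. It allows us to replace $F$ by $1$ in the first
term on the right of \eqref{algebra}. By Lemma~\ref{lem:sigma}, it remains to show that
\begin{equation}\label{goal}
\I[\sigma]=b\lr{\psi,\rho_\ell\,\Xi}+O(\ell^{1/2})+o(1).
\end{equation}
In case I, this is Lemma~\ref{lem:average} with $s=\ell_3$.

In case II, we use \eqref{sigma} and $m=c\,m_U$ to write
\[
\sigma=c(U-\overline U)+c(\overline U-\overline m_U\eta_\eps)+c\,d\,\eta_\eps+m\eta_{\ell_2}.
\]
The first term contributes $o(1)$ by Lemma~\ref{lem:3d}. So does the second, by
Lemma~\ref{lem:2d} with $(s_0,s_1)=(\ell_3,\eps)$, because $\eps/\ell_3\le N$. The third
contributes $o(1)$ by Lemma~\ref{lem:II}. Hence $\I[\sigma]=m\,\I[\eta_{\ell_2}]+o(1)$. In
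case III, the same formula follows from \eqref{sigma} and Lemma~\ref{lem:III}.

In both cases, Lemma~\ref{lem:2d} with $(s_0,s_1)=(\ell_2,\ell)$ gives
$m\,\I[\eta_{\ell_2}-\eta_\ell]=O(\ell^{1/2})+o(1)$. Since $(n-1)m\to b$, this proves
\eqref{goal}. \qed

\section{Proofs for the counting functional}\label{sec:count}

\subsection{Proof of Proposition~\ref{prop:dt}}

Let $\A$ be formed with $\phi(t)$ and with $f$ from Proposition~\ref{prop:comm}. Fix $k\le L$ and
put
\[
\psi_i:=\A^i\psi(t)\quad(0\le i\le k),\qquad\Psi_i:=(\A^*)^{k-1-i}\psi_k\quad(0\le i<k).
\]
By \eqref{apriori} and Proposition~\ref{prop:comm}(a), these vectors have bounded norm
$\enorm{\cdot}$. Let $\Q_n^t$ be the form $\Q_n$ with $\sum_{j\le n}\Vp(t,z_j)$ added. The
Schr\"odinger equation gives
\[
\frac{\mathrm d}{\mathrm dt}\norm{\psi_k}^2
=-2\Im\,\Q_N^t\big(\psi(t),\A^*\Psi_0\big)+2\Re\sum_{i=0}^{k-1}\lr{\psi_i,(\partial_t\A)^*\Psi_i}.
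\]
Since $\Psi_{k-1}=\psi_k$ and $\Psi_i=\A^*\Psi_{i+1}$ for $i<k-1$, we have the telescoping sum
\[
\Q_N^t\big(\psi(t),\A^*\Psi_0\big)=\Q_{N-k}^t(\psi_k,\psi_k)
+\sum_{i=0}^{k-1}\Big[\Q_{N-i}^t(\psi_i,\A^*\Psi_i)-\Q_{N-i-1}^t(\A\psi_i,\Psi_i)\Big].
\]
The first term on the right is real. The external field commutes with $F$, so its contribution
to the $i$-th bracket is $\lr{\psi_i,\Vp(t,z_1)F\,(\phi\chie\otimes\Psi_i)}$. We apply
Proposition~\ref{prop:comm}(b) to the rest, and remove the remaining factors $F$ by part (a).
Uniformly in $t$, this yields
\begin{equation}\label{dt}
\frac{\mathrm d}{\mathrm dt}\norm{\psi_k}^2=-2\sum_{i=0}^{k-1}\Im\Big\langle\psi_i,
\big[(-\ii\partial_t-\Delta_{x_1}+\Vp(t,z_1)+b\rho_\ell)\phi\big]\chie\otimes\Psi_i\Big\rangle
+O(\ell^{1/2})+o(1).
\end{equation}

For fixed $\ell$, these scalar products are bounded by $C\norm{\psi_i}\norm{\Psi_i}$. Part (a)
shows that $\A-\A_0\to0$ in operator norm. So we may replace $\A$ by $\A_0$ on the right side of
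\eqref{dt} and, after integrating in time, on the left side, where
$\norm{\A_0^k\psi}^2=\Pi_k^\phi$. In the time integral we may also replace $\Vp$ by $V_0$,
because $\int_0^T\norm{(\Vp-V_0)\phi\chie}\dd t\to0$ by A3.

Now $\Psi_i$ is the symmetrisation of $(\phi\chie)^{\otimes(k-1-i)}\otimes\A_0^k\psi$. The
symmetrisation can be omitted, because $\psi_i$ and $\rho_\ell$ are symmetric in the variables of
$\Psi_i$. At most $k$ terms of $\rho_\ell$ involve the particles in the factor
$(\phi\chie)^{\otimes(k-1-i)}$, and they contribute $O(k\ell^{-2}/N)$. By the symmetry of $\psi$,
the other terms all contribute equally, and each scalar product in \eqref{dt} becomes
$\lr{\psi,B_k\psi}+o(1)$. Therefore
\[
\Pi_k^\phi(t)-\Pi_k^\phi(0)=-2k\int_0^t\Im\lr{\psi(s),B_k\psi(s)}\dd s+O(\ell^{1/2})+o(1),
\]
uniformly in $t$. We divide by $-k$ and sum over $k\le L$. \qed

\subsection{Proof of Proposition~\ref{prop:bound}}

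Let $\phi=J_\kappa\Phi$. By Lemma~\ref{lem:NLS} and interpolation, $V_0\Phi+b|\Phi|^2\Phi$ is
continuous in time with values in $L^2$. Hence $\phi\in C^1([0,T];H^4)$. Moreover,
\[
\xi+b|\Phi|^2\Phi=(1-J_\kappa)\big(V_0\Phi+b|\Phi|^2\Phi\big)-V_0(1-J_\kappa)\Phi .
\]
Consequently, the function
$\mathfrak r_\kappa(t):=\norm{\phi-\Phi}_2+\norm{\phi-\Phi}_4+\norm{\xi+b|\Phi|^2\Phi}_2$ is
uniformly bounded and tends to zero pointwise as $\kappa\to\infty$.

We use the weak quantum de Finetti theorem \cite[Theorem~2.2]{LNR}; see also \cite{AN}. Given a
sequence of bosonic $N$-particle states over a separable Hilbert space, with $N\to\infty$, it
provides a subsequence and a Borel probability measure $\mathbb P$ on the unit ball such that
\[
\Tr\big(K\gamma^{(k)}\big)\to\int\lr{u^{\otimes k},Ku^{\otimes k}}\dd\mathbb P(u)
\]
for all $k$ and all compact operators $K$.

\paragraph{Step 1: passage to the limit.}
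Fix $t$, $\kappa$ and $\ell$, and choose a subsequence along which $|G^\phi_{L,\ell}(t)|$ tends
to its upper limit. We rescale $y$ unitarily so that $\chie$ becomes $\chi$, and apply the
theorem to $\psi(t)$. By \eqref{apriori} and Lemma~\ref{lem:one}(a), $\Tr(q\gamma^{(1)})\to0$ and
$\Tr(-\Delta_x\gamma^{(1)})\le C$. By lower semicontinuity, $\mathbb P$ is concentrated on
functions $u(x)\chi(y)$. We regard it as a measure on the unit ball of $L^2(\R^2)$, and then
\begin{equation}\label{moment}
\int\norm{\nabla u}^2\dd\mathbb P(u)\le C .
\end{equation}
Here and below, $C$ is independent of $t$, $L$, $\kappa$ and $\ell$.

The first part of $B_k$ has rank one. The second part becomes a Hilbert--Schmidt operator after
multiplication by $(J_{\kappa'}p)_{k+1}$, because $\eta_\ell\in L^2(\R^2)$. Inserting this
projection changes the expectation by $O(\ell^{-2}(1/\kappa'+\eps))$. By \eqref{moment}, it
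changes the integral against $\mathbb P$ by $O(\ell^{-2}/\kappa')$. Letting $\kappa'\to\infty$,
we conclude that $G^\phi_{L,\ell}(t)$ converges to
\begin{equation}\label{limitG}
2\int\sum_{k=1}^L|\lr{\phi,u}|^{2k-2}\,
\Im\Big[\lr{\phi,u}\big\langle u,\xi+b(\eta_\ell*|u|^2)\phi\big\rangle\Big]\dd\mathbb P(u).
\end{equation}

\paragraph{Step 2: removal of the cut-offs.}
For $\norm{u}\le1$ we have $\norm{u}_4^2\le C\norm{\nabla u}$. The function
$\eta_\ell*|u|^2-|u|^2$ is bounded by $C\ell\norm{\nabla u}$ in $L^1$ and by $C\norm{\nabla u}$ in
$L^2$. Hence it is bounded by $C\ell^{1/2}\norm{\nabla u}$ in $L^{4/3}$, and
\[
\big|\big\langle u,(\eta_\ell*|u|^2)\phi-|u|^2\Phi\big\rangle\big|
\le C\big(\ell^{1/2}\norm{\phi}_\infty+\norm{\phi-\Phi}_4\big)\norm{\nabla u}^{3/2}.
\]
By \eqref{moment}, the expression \eqref{limitG} therefore differs by at most
$C_L(\ell^{1/2}\norm{\phi}_\infty+\mathfrak r_\kappa(t))$ from
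\begin{equation}\label{main}
2b\int\sum_{k=1}^L|\zeta|^{2k-2}\,Z(u)\dd\mathbb P(u),\qquad
\zeta:=\lr{\Phi,u},\quad Z(u):=\Im\int_{\R^2}\bar u\,\zeta\Phi\,\big(|u|^2-|\Phi|^2\big).
\end{equation}

\paragraph{Step 3: a bound independent of $L$.}
Write $u=\zeta\Phi+v$, so that $\norm{v}^2\le1-|\zeta|^2$. As $|\zeta\Phi|^2$ is real, the factor
$\bar u$ in $Z(u)$ can be replaced by $\bar v$. Furthermore,
\[
\big||u|^2-|\Phi|^2\big|\le(1-|\zeta|^2)|\Phi|^2+2|\Phi||v|+|v|^2 .
\]
With the two-dimensional inequality $\norm{v}_3^3\le C\norm{v}^2\norm{\nabla v}$, we obtain
\begin{align*}
|Z(u)|&\le(1-|\zeta|^2)\norm{\Phi}_6^3+2\norm{\Phi}_\infty^2\norm{v}^2+\norm{\Phi}_\infty\norm{v}_3^3\\
&\le C\,(1-|\zeta|^2)\big(1+\norm{\Phi}_\infty^2\big)\big(1+\norm{\nabla u}\big).
\end{align*}
Since $(1-|\zeta|^2)\sum_{k=1}^L|\zeta|^{2k-2}\le1$, it follows from \eqref{moment} that
\eqref{main} is at most $C(1+\norm{\Phi(t)}_\infty^2)$ in absolute value. We have shown that
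\[
\limsup_{(N,\eps)}|G^\phi_{L,\ell}(t)|\le C\big(1+\norm{\Phi(t)}_\infty^2\big)
+C_L\big(\ell^{1/2}\norm{\phi(t)}_\infty+\mathfrak r_\kappa(t)\big).
\]
For fixed $L$, $\kappa$ and $\ell$, the function $G^\phi_{L,\ell}$ is bounded uniformly in $t$,
$N$ and $\eps$. By Fatou's lemma, we may therefore integrate this estimate over $[0,T]$. Letting
$\ell\to0$ and then $\kappa\to\infty$ proves the proposition with
$C_T=C\int_0^T(1+\norm{\Phi(t)}_\infty^2)\dd t$, which is finite by Lemma~\ref{lem:NLS}. \qed

\end{document}
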